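\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\def \co {\mathcal{O}}
\def \cF {\mathcal{F}}
\def \cL {\mathcal{L}}
\def \cN {\mathcal{N}}
\def \A {\mathbb{A}}
\def \C {\mathbb{C}}
\def \P {\mathbb{P}}
\def \Q {\mathbb{Q}}
\def \R {\mathbb{R}}
\def \Z {\mathbb{Z}}
\def \Qbar {\overline{\mathbb{Q}}}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title{Small Sums of Square Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a nonzero sum $\pm\sqrt{a_1}\pm\cdots\pm\sqrt{a_m}$, where the $a_i$ are positive integers not exceeding $N$, has absolute value at least $c(m)N^{-m(m-1)}$. The exponent previously known was exponential in $m$. We give similar bounds for linear forms in higher radicals and for sums of algebraic numbers of bounded degree. The arguments depend on Vojta's truncated height inequality, a proof of which has recently been released, and on a theorem of Campana and P\u{a}un on foliations.
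\end{abstract}

\section{Introduction}
To compare the lengths of two polygonal paths with integer vertices, one must find the sign of a number
\begin{equation}
\label{sum}
\Lambda=\pm\sqrt{a_1}\pm\cdots\pm\sqrt{a_m}, \qquad a_1,\ldots,a_m\in\{1,\ldots,N\}.
\end{equation}
The precision required depends on how small $\Lambda$ can be without vanishing. The classical estimate comes from taking a norm.
\begin{theorem}[Liouville's inequality]
\label{liou}
If $\Lambda\neq 0$, then $|\Lambda|\geq (m\sqrt{N})^{1-2^{m-1}}$.
\end{theorem}
The question of the true order of magnitude was posed by O'Rourke \cite{OR} and is Problem 33 in \cite{TOPP}. The same difficulty had already appeared in work of Garey, Graham, and Johnson \cite{GGJ} on the Euclidean traveling salesman problem. Let $e(m)$ be the infimum of the real numbers $e$ such that $|\Lambda|\gg_{m,e}N^{-e}$ for all nonzero sums \eqref{sum}. Theorem \ref{liou} gives $e(m)\leq 2^{m-2}-\frac12$, and the general separation bounds for radical expressions \cite{BFMS} have the same exponential character.

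Work on \eqref{sum} has been mainly of three kinds. There are constructions of small sums: Qian and Wang \cite{QW} showed that $e(m)$ grows at least linearly, and Steinerberger \cite{St} studied sums close to an integer. There are also lower bounds when the radicands are restricted. Cheng, Meng, Sun, and Chen \cite{CMSC} treated small radicands by lattice reduction. Eisenbrand, Haeberle, and Singer \cite{EHS} applied the subspace theorem to $\sum b_i\sqrt{a_i}$, obtaining an exponent linear in $m$ with respect to the integers $b_i$, but with an unknown dependence on the $a_i$. Lastly, there is the analogous problem for polynomials in one variable, where Kayal and Saha \cite{KS} proved a bound quadratic in $m$ by means of Wronskians (see also \cite{GJ}). For arbitrary integers, as far as we know, no subexponential bound for $e(m)$ has been given.

Our main result is that the quadratic bound holds for integers as well.
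\begin{theorem}
\label{main}
For each $m\geq 2$ there is a constant $c(m)>0$ such that every nonzero sum \eqref{sum} satisfies
\begin{equation*}
|\Lambda|\geq c(m)N^{-m(m-1)}.
\end{equation*}
More precisely, $e(m)\leq m(m-1)-\frac12$.
\end{theorem}
The exponent is smaller than that of Theorem \ref{liou} as soon as $m\geq 8$. Theorem \ref{main} is a special case of a bound for $\sum b_ia_i^{1/d}$ whose exponents do not depend on $d$ (Corollary \ref{radicals}). That bound has Schmidt's optimal exponent in the $b_i$ and is polynomial in the $a_i$. We also treat sums of $m$ algebraic numbers of degree at most $d$ and Mahler measure at most $H$. Here Liouville's lower bound, of order $H^{-md^{m-1}}$, is replaced by one of order $H^{-2m^2d^3}$ (Corollary \ref{algebraic}).

The arithmetic input is the truncated height inequality conjectured by Vojta \cite{V1}, stated below as Theorem \ref{vojta}. A proof is given in the recent preprint \cite{OAI}, and a proof of Vojta's conjecture has also been announced by Alp\"oge and a collaborator. We take this inequality as given. Theorem \ref{main} and the results proved in Sections \ref{tensors} and \ref{sums} all depend on it, and a reader who does not wish to rely on \cite{OAI} should read them as conditional. We obtain no estimate for $c(m)$. So, while Theorem \ref{main} shows that the exponent is polynomial in $m$, it does not answer the stronger question in \cite{TOPP} of whether $\log(1/|\Lambda|)$ is bounded by a polynomial in $m$ and $\log N$ jointly.

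Applied directly on projective space, Vojta's inequality bounds $\Lambda$ only when $(a_1,\ldots,a_m)$ avoids an unspecified hypersurface. If one repeats the argument on that hypersurface, the resulting exponent depends on its geometry, about which nothing is known. We get around this by showing that the inequality, which concerns differential forms of top degree, implies an inequality for all covariant tensors. For this we follow the method of Campana and P\u{a}un \cite{CP} for proving positivity of cotangent bundles. On an arbitrary subvariety, the Wronskian of Kayal and Saha can then be replaced by a tensor whose denominator is controlled by $m$ alone.

\section{Elementary Bounds and Wronskians}
The known bounds for $e(m)$ are quickly recalled. The algebraic integer $\Lambda^2$ lies in the field generated by the $\sqrt{a_1a_i}$, which has degree at most $2^{m-1}$, and its conjugates are at most $m^2N$ in absolute value. This gives Theorem \ref{liou}. In the other direction, the finite difference
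\begin{equation*}
\sum_{j=0}^{m-1}(-1)^j\binom{m-1}{j}\sqrt{x+j}
\end{equation*}
is of the form \eqref{sum} with $N\ll_m x$, and has exact order $x^{3/2-m}$ as $x\to\infty$. Hence $e(m)\geq m-\frac32$, as in \cite{QW}.

Our proofs will examine a hypothetical sequence of counterexamples. Call a sequence of points on a variety \emph{generic} if each proper closed subset contains only finitely many of its terms.
\begin{lemma}
\label{generic}
A sequence of distinct rational points on a variety over $\Q$ has a subsequence which is generic in a geometrically irreducible subvariety, defined over $\Q$ and of positive dimension.
\end{lemma}
\begin{proof}
Choose a closed subset over $\Qbar$ which is minimal among those containing infinitely many terms, and keep the terms lying in it. It is irreducible by minimality. It is defined over $\Q$ because it is the closure of a set of rational points.
\end{proof}

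We now turn to Wronskians. Their use in function field inequalities is familiar from \cite{BM,Vol}, and Wronskians in several variables from \cite{Ro}. We need the fact that a Wronskian of minimal order is a tensor.

Let $R$ be a finitely generated $\Q$-algebra which is a domain, and let $L$ be its field of fractions. Let $L'/L$ be a finite Galois extension with group $G$, and let $k$ be the algebraic closure of $\Q$ in $L'$. A derivation of $L$ extends uniquely to $L'$, and the extension commutes with $G$. The elements of $L'$ killed by every derivation are those of $k$.

Let $U\subset L'$ be a $k$-vector space of finite dimension $r\geq 1$, with basis $y=(y_1,\ldots,y_r)$. Denote by $E_j\subset (L')^r$ the $L'$-span of the vectors $\xi_1\cdots\xi_iy$, where $0\leq i\leq j$ and $\xi_1,\ldots,\xi_i$ are derivations of $L'$.
\begin{lemma}
\label{wronsk}
There is a least integer $J$ with $E_J=(L')^r$, and $J\leq r-1$. There are integers $j_1,\ldots,j_r\in[0,J]$ such that
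\begin{equation}
\label{W}
W\bigl((\xi_{l,i})\bigr)=\det\bigl(\xi_{l,1}\cdots\xi_{l,j_l}\,y\bigr)_{1\leq l\leq r}
\end{equation}
is a nonzero $L'$-multilinear function of the derivations $\xi_{l,i}$. Thus $W\in\Omega_{L'}^{\otimes s}$, where $s=j_1+\cdots+j_r$. A change of basis of $U$ multiplies $W$ by an element of $k^*$. If $U$ is stable under $G$, then $\sigma W\in k^*W$ for all $\sigma\in G$.
\end{lemma}
\begin{proof}
Suppose that $E_j=E_{j+1}$. Then $E_j$ is stable under all derivations, so its basis in reduced echelon form has entries in $k$. Since $y\in E_j$ and the $y_i$ are linearly independent over $k$, it follows that $E_j=(L')^r$. As $\dim E_0=1$, this proves the first assertion.

Consequently there are $j_1,\ldots,j_r\in[0,J]$ for which \eqref{W} is not identically zero. Choose them with minimal sum. The determinant is additive in each $\xi_{l,i}$. If $\xi_{l,i}$ is replaced by $g\xi_{l,i}$ with $g\in L'$, the $l$th row becomes $g$ times the old row plus an element of $E_{j_l-1}$. By minimality, the second summand contributes zero. So $W$ is multilinear. The statement about a change of basis holds because derivations are $k$-linear. Finally, $\sigma W$ is the tensor \eqref{W} formed with $\sigma y$, which is another basis of $U$ when $U$ is stable under $G$.
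\end{proof}
We fix such a choice of $j_1,\ldots,j_r$ and call $W$ the Wronskian of $U$.
\begin{definition}
An element $\delta\in (L')^*$ is a \emph{denominator} for $U$ if, for every smooth $\Q$-algebra $O$ with $R\subset O\subset L$, all values of $\delta W$ on derivations of $O$ are integral over $O$.
\end{definition}
This does not depend on the basis of $U$. In the two cases of interest, a denominator can be written down without knowing anything about $R$.
\begin{lemma}
\label{denom}
\begin{enumerate}
\item[(a)] Suppose that $U$ has a basis $y_i=b_i\rho_i$, $i=1,\ldots,r$, where $\rho_i^d=a_i$ and $a_i,b_i\in R$. Then $\prod_{i=1}^r a_i^J/\rho_i$ is a denominator for $U$.
\item[(b)] Suppose that $U$ is spanned by the roots of separable polynomials $F_1,\ldots,F_m\in R[T]$ which split in $L'$. Let $d_i$ and $\ell_i$ be the degree and leading coefficient of $F_i$, let $q=d_1+\cdots+d_m$, and let $\Delta_i$ be the discriminant of the monic polynomial $\Phi_i(T)=\ell_i^{d_i-1}F_i(T/\ell_i)$. Then $\prod_{i=1}^m\ell_i^{qd_i}\Delta_i^{2(q-1)}$ is a denominator for $U$.
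\end{enumerate}
\end{lemma}
\begin{proof}
Below, $\xi,\xi_1,\xi_2,\ldots$ are derivations of $O$. In case (a), for $g\in O$ we have
\begin{equation*}
\xi(\rho_ia_i^{-j}g)=\rho_ia_i^{-j-1}\left(\left(\tfrac1d-j\right)g\,\xi a_i+a_i\,\xi g\right).
\end{equation*}
By induction, $\xi_1\cdots\xi_jy_i\in\rho_ia_i^{-j}O$. So the $i$th column of \eqref{W}, multiplied by $a_i^J/\rho_i$, has entries in $O$.

In case (b), take a basis of $U$ consisting of roots. Let $z$ be a root of $F_i$ and put $\beta=\ell_iz$. Then $\beta$ is a root of $\Phi_i$, and so is integral over $O$. Differentiating $\Phi_i(\beta)=0$ shows that $\xi$ maps $O[\beta]$ into $\Phi_i'(\beta)^{-1}O[\beta]$. It follows by induction that
\begin{equation*}
\xi_1\cdots\xi_jz\in \ell_i^{-j-1}\Phi_i'(\beta)^{-2j}O[\beta].
\end{equation*}
Since $J\leq q-1$, the column belonging to $z$ becomes integral when multiplied by $\ell_i^q\Phi_i'(\beta)^{2(q-1)}$. These multipliers are themselves integral, and their product over all $q$ roots is the element in the statement.
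\end{proof}

\section{Tensors at Rational Points}
\label{tensors}
We use the standard properties of absolute logarithmic heights and adelic metrics \cite{BG}. On any projective variety, $h\geq 1$ denotes a height attached to an ample divisor. If $f$ is a rational map, then $h(f(P))\ll h(P)$ on a dense open set. Hence, along a generic sequence $(P_n)$, the meaning of $o(h(P_n))$ is unaffected by a birational modification. Along a generic sequence of points over a fixed number field, on a variety of positive dimension, $h(P_n)\to\infty$ by Northcott's theorem. We discard finitely many terms of a sequence whenever it is convenient.

Let $Z$ be a projective variety over a number field $K$, let $D$ be an effective divisor on $Z$, and fix projective models of them. Let $S$ be a finite set of places of $K$ which includes the archimedean ones. For $P\in Z(K)$ not on $D$, put
\begin{equation*}
N_S^{(1)}(D,P)=\frac{1}{[K:\Q]}\sum_{\mathfrak p}\log\#(\co_K/\mathfrak p),
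\end{equation*}
where the sum is over the primes $\mathfrak p\notin S$ modulo which $P$ lies on $D$. The following is the case of rational points in \cite[Theorem A]{OAI}.
\begin{theorem}[Vojta's inequality]
\label{vojta}
Suppose that $Z$ is smooth and that $D$ is a reduced simple normal crossings divisor, possibly empty. For every $\epsilon>0$ there is a proper closed subset of $Z$, containing $D$, outside of which all $P\in Z(K)$ satisfy
\begin{equation*}
h_{K_Z+D}(P)\leq N_S^{(1)}(D,P)+\epsilon h(P)+O(1).
\end{equation*}
\end{theorem}

For the rest of this section, $X$ is a smooth, projective, geometrically irreducible variety over $\Q$ of positive dimension, and $(P_n)$ is a generic sequence in $X(\Q)$. We begin with forms pulled back from the base of a fibration. The truncation accounts for multiple fibers, as it does for Campana points in \cite{AV}.
\begin{lemma}
\label{base}
Let $f:X\dashrightarrow Z$ be a dominant rational map over $\Qbar$, with $t=\dim Z\geq 1$. Let $\cN\subset\Omega_X^t$ be an invertible subsheaf, defined over $\Qbar$, which is generically spanned by the pullback of a $t$-form on $Z$. Then $h_{\cN}(P_n)\leq o(h(P_n))$.
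\end{lemma}
\begin{proof}
The hypothesis is preserved when $\cN$ is pulled back to a smooth modification of $X$. After resolving $f$ and taking the Stein factorization, we apply the toroidalization theorem of Abramovich and Karu \cite[Theorem 2.1]{AK}. It says that, after modifications of $X$ and $Z$, both are smooth and projective and $f:(X,D_X)\to(Z,D_Z)$ is a toroidal morphism for certain simple normal crossings divisors $D_X$ and $D_Z$. In particular, $f^{-1}(D_Z)\subset D_X$. Moreover, $f^*\Omega_Z(\log D_Z)$ is a subbundle of $\Omega_X(\log D_X)$, since in local toric coordinates the inclusion is given by an integer matrix of rank $t$. Choose a number field $K$ over which everything is defined.

The inclusion $\cN\subset\Omega_X^t(\log D_X)$ factors through the line subbundle $f^*\co(K_Z+D_Z)$. Therefore
\begin{equation*}
\cN=f^*\co(K_Z+D_Z)\otimes\co(-B)
\end{equation*}
for an effective divisor $B$. We claim that $B$ contains each component $E$ of $f^{-1}(D_Z)$. At the generic point of $E$, the line subbundle has a generator $\omega_1\wedge\cdots\wedge\omega_t$, where the $\omega_i$ are part of a basis of $\Omega_X(\log D_X)$ and $\omega_1=f^*(dz/z)$. Here $z$ is a local equation of a component of $D_Z$ containing $f(E)$. The residue of $\omega_1$ along $E$ is a positive integer. Subtracting multiples of $\omega_1$, we may suppose that the other $\omega_i$ have residue zero. Their restrictions to $E$ are then independent, so the generator has a pole along $E$. As the sections of $\cN$ are regular forms, the claim follows.

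Take $S$ large enough that $f$, and the inclusion of $f^{-1}(D_Z)$ in the support of $B$, extend to the models over the $S$-integers. If $f(P_n)$ lies on $D_Z$ modulo a prime outside $S$, then $P_n$ lies on $B$ modulo that prime. Thus $h_B(P_n)\geq N_S^{(1)}(D_Z,f(P_n))-O(1)$, and
\begin{equation*}
h_{\cN}(P_n)\leq h_{K_Z+D_Z}(f(P_n))-N_S^{(1)}(D_Z,f(P_n))+O(1).
\end{equation*}
The sequence $(f(P_n))$ is generic in $Z$, so Theorem \ref{vojta} completes the proof.
\end{proof}

To pass to arbitrary tensors we use slopes. A class $\gamma\in N_1(X_{\C})_{\R}$ is \emph{movable} if $\gamma\cdot E\geq 0$ for every effective divisor $E$. By \cite{BDPP}, these classes form the closed cone generated by moving curves. The slope of a nonzero torsion-free sheaf $\cF$ is $\mu(\cF)=(\gamma\cdot c_1(\cF))/\operatorname{rank}\cF$. Every such sheaf has a unique Harder--Narasimhan filtration, whose largest and smallest slopes are denoted by $\mu_{\max}$ and $\mu_{\min}$. Both are additive under tensor products taken modulo torsion. For these facts see \cite{GKP} and \cite[\S 2]{CP}. The other result we require is \cite[Theorem 1.1]{CP}.
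\begin{theorem}[Campana, P\u{a}un]
\label{foliation}
Let $\cF\subset T_{X_{\C}}$ be a nonzero saturated subsheaf which is closed under the Lie bracket. If $\mu_{\min}(\cF)>0$ for some movable class, then $\cF$ is algebraic. That is, it is generically the kernel of the differential of a dominant rational map $X_{\C}\dashrightarrow Z$.
\end{theorem}

\begin{theorem}
\label{line}
If $s\geq 0$ and $\cL\subset\Omega_X^{\otimes s}$ is an invertible subsheaf, then $h_{\cL}(P_n)\leq o(h(P_n))$.
\end{theorem}
\begin{proof}
Suppose instead that $h_{\cL}(P_n)\geq\epsilon h(P_n)$ along a subsequence, with $\epsilon>0$. For each divisor $E$ over $\Qbar$, the ratio $h_E(P_n)/h(P_n)$ is bounded, and it tends to zero if $E$ is numerically trivial. The N\'eron--Severi group has finite rank and is the same over $\Qbar$ and $\C$. So, on a further subsequence, there is a class $\gamma\in N_1(X_{\C})_{\R}$ such that
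\begin{equation*}
\gamma\cdot E=\lim_{n\to\infty}\frac{h_E(P_n)}{h(P_n)}
\end{equation*}
for all $E$. If $E$ is effective, then $h_E$ is bounded below off $E$, and genericity gives $\gamma\cdot E\geq 0$. An effective divisor over $\C$ is algebraically equivalent to one over $\Qbar$. Hence $\gamma$ is movable, and we take slopes with respect to it.

We have $s\,\mu_{\max}(\Omega_X)\geq\gamma\cdot c_1(\cL)>0$, and so $\mu_{\min}(T_X)<0$. Let $\cF$ be the largest term of the Harder--Narasimhan filtration of $T_X$ all of whose graded pieces have positive slope, allowing $\cF=0$. The graded pieces of $T_X/\cF$ have slope at most zero, and the last of them has negative slope. Let $t\geq 1$ be the rank of $T_X/\cF$. Then $\cN=\det(T_X/\cF)^{-1}$ is an invertible subsheaf of $\Omega_X^t$, and
\begin{equation}
\label{positive}
\gamma\cdot c_1(\cN)>0.
\end{equation}

If $\cF\neq 0$, the Lie bracket induces an $\co_X$-linear map $\cF\otimes\cF\to T_X/\cF$. This map is zero because $2\mu_{\min}(\cF)>0\geq\mu_{\max}(T_X/\cF)$. By Theorem \ref{foliation}, $\cF$ is generically tangent to the fibers of a dominant rational map $f$ onto a variety of dimension $t$. If $\cF=0$, the same is true with $f$ the identity. By uniqueness of the filtration, $\cF$ is invariant under $\operatorname{Aut}(\C/\Qbar)$. So is the closure of the family of its general leaves in the Hilbert scheme. We may therefore take $\cF$, $\cN$, and $f$ to be defined over $\Qbar$. Now Lemma \ref{base} gives $\gamma\cdot c_1(\cN)\leq 0$, contrary to \eqref{positive}.
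\end{proof}

We need a version of Theorem \ref{line} with logarithmic poles at the real place only. It is in the spirit of Vojta's tautological conjecture \cite{V2}. Fix an adelic metric $(\|\cdot\|_v)_v$ on $\Omega_X$. Given a simple normal crossings divisor $D$ on $X$, fix also a continuous norm $\|\cdot\|_D$ on $\Omega_X(\log D)$ over $X(\C)$. We use the same symbols for the induced norms on tensor powers. Sums over $p$ are over all primes.
\begin{theorem}
\label{logtensor}
If $w$ is a nonzero rational section of $\Omega_X^{\otimes s}$, defined over $\Q$, then
\begin{equation}
\label{product}
\log\|w(P_n)\|_D+\sum_p\log\|w(P_n)\|_p\geq -o(h(P_n)).
\end{equation}
\end{theorem}
\begin{proof}
Suppose first that $D=0$. Choose a smooth projective modification $\pi:X'\to X$ on which $w$ spans a line subbundle $\cL$ of $\pi^*\Omega_X^{\otimes s}$. Up to $O(1)$, the left side of \eqref{product} is $-h_{\cL}(\pi^{-1}P_n)$. Since $\cL$ injects into $\Omega_{X'}^{\otimes s}$, the result follows from Theorem \ref{line} on $X'$.

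We reduce the general case to this one by adjoining a coordinate of small height. Suppose that the left side of \eqref{product} is at most $-\epsilon h(P_n)$ along a subsequence, with $\epsilon>0$. There are finitely many functions $g_i\in\Q(X)^*$ such that, near any point of $X$, some of the forms $dg_i/g_i$ make up a basis of $\Omega_X(\log D)$. Indeed, take local coordinates adapted to $D$, and add constants to those which do not define components of $D$ so as to make them units. By compactness of $X(\C)$, we can write
\begin{equation}
\label{expand}
w(P_n)=\sum\lambda_{i_1\ldots i_s}\,\frac{dg_{i_1}}{g_{i_1}}\otimes\cdots\otimes\frac{dg_{i_s}}{g_{i_s}}(P_n), \qquad |\lambda_{i_1\ldots i_s}|\ll\|w(P_n)\|_D.
\end{equation}

Put $\eta=\epsilon/(s+1)$ and $u_n=\lceil\exp(\eta h(P_n))\rceil$. Since $\log|g_i(P_n)|=O(h(P_n))$, we may assume that there are integers $k_i$, independent of $n$, with
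\begin{equation*}
1\leq |g_i(P_n)|\,u_n^{-k_i}<u_n.
\end{equation*}
By Lemma \ref{generic}, we may also assume that the points $(P_n,u_n)$ are generic in a subvariety of $X\times\P^1$. This subvariety dominates $X$. Let $u$ be the coordinate on $\P^1$. Take a smooth projective model $X'$ of the subvariety, with a morphism to $X$, on which $u$ and the functions $g_i'=g_iu^{-k_i}$ are morphisms to $\P^1$. Let $P_n'\in X'(\Q)$ be the point corresponding to $(P_n,u_n)$, and let $w'\neq 0$ be the pullback of $w$ to $\Omega_{X'}^{\otimes s}$. We have $h(P_n')\ll h(P_n)$.

Any morphism $g:X'\to\P^1$ satisfies $\|dg\|_\infty\ll\max(1,|g|)^2$ where $g$ is finite. Hence $du/u$ and $dg_i'/g_i'$ have norm $O(u_n)$ at $P_n'$. The same is then true of
\begin{equation*}
\frac{dg_i}{g_i}=\frac{dg_i'}{g_i'}+k_i\frac{du}{u}.
\end{equation*}
From \eqref{expand} we obtain $\|w'(P_n')\|_\infty\ll u_n^s\|w(P_n)\|_D$. As $X'\to X$ is a morphism, we also have $\|w'(P_n')\|_p\leq c_p\|w(P_n)\|_p$, with $c_p=1$ for almost all $p$. Summing over all places,
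\begin{equation*}
\sum_v\log\|w'(P_n')\|_v\leq(s\eta-\epsilon)h(P_n)+O(1)=-\eta h(P_n)+O(1).
\end{equation*}
This contradicts the case $D=0$ on $X'$.
\end{proof}

\section{Sums of Radicals and of Algebraic Numbers}
\label{sums}
We apply Theorem \ref{logtensor} to Wronskians. Let $V\subset\A^\nu$ be a geometrically irreducible closed subvariety over $\Q$ of positive dimension, with coordinate ring $R$ and function field $L$. Let $L'$, $G$, and $k$ be as in Section 2, and let $\tilde V$ be the normalization of $V$ in $L'$. Write $\Nm$ for the norm from $L'$ to $L$.
\begin{theorem}
\label{key}
Let $(P_n)$ be a generic sequence in $V$ of points of $\Z^\nu$, and let $Q_n\in\tilde V(\C)$ be any point above $P_n$. Let $U\subset L'$ be a nonzero $k$-vector space, stable under $G$, with basis $z_1,\ldots,z_r$. If $\delta$ is a denominator for $U$, then
\begin{equation*}
\log|z_1(Q_n)\cdots z_r(Q_n)|+\frac{1}{|G|}\log|(\Nm\delta)(P_n)|\geq -o(h(P_n)).
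\end{equation*}
\end{theorem}
The point is that the first term is not divided by $|G|$, although it involves only one of the points above $P_n$.
\begin{proof}
Choose a smooth projective model $X$ of $V$ on which the $\nu$ coordinate functions are morphisms to $\P^1$. Let $\pi:\tilde X\to X$ be its normalization in $L'$. After blowing up $X$ further, there is a simple normal crossings divisor $D$ such that, over $X\setminus D$, the map $\pi$ is \'etale and the $z_i$ are units. For large $n$ we regard $P_n$ and $Q_n$ as points of $X$ and $\tilde X$.

Let $W$ be the Wronskian of $U$, formed with the basis $z_1,\ldots,z_r$. By Lemma \ref{wronsk}, there is a constant $c\in k^*$ with
\begin{equation}
\label{norm}
w:=\bigotimes_{\sigma\in G}\sigma(\delta W)=c\,(\Nm\delta)\,W^{\otimes|G|}.
\end{equation}
The factors in the tensor product are proportional, so their order does not matter. Thus $w$ is invariant under $G$, and is a nonzero rational section of $\Omega_X^{\otimes s|G|}$ defined over $\Q$.

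By the definition of a denominator, $w$ is regular on the open set where all the coordinate functions are finite. It therefore extends to a global section after twisting by a multiple of the sum of their polar divisors. The coordinates of $P_n$ are integers, so $\|w(P_n)\|_p\leq c_p$, with $c_p=1$ for almost all $p$. Hence
\begin{equation}
\label{finite}
\sum_p\log\|w(P_n)\|_p\leq O(1).
\end{equation}

Next, let $\xi$ be a local section of $T_X(-\log D)$. Then $\xi$ preserves $\co_{\tilde X}$, and each $\xi z_i/z_i$ is regular. Since $\tilde X$ is normal, it is enough to check this in codimension one. It is clear away from $D$. At a general point above $D$, the map $\pi$ is given in suitable analytic coordinates by $(\tau,x_2,\ldots)\mapsto(x_1,x_2,\ldots)$ with $x_1=\tau^e$. There $x_1\partial/\partial x_1$ lifts to $e^{-1}\tau\,\partial/\partial\tau$, and $z_i$ is a unit times a power of $\tau$, which proves the assertion. By induction, $(\xi_1\cdots\xi_jz_i)/z_i$ is regular for any local sections $\xi_1,\ldots,\xi_j$ of $T_X(-\log D)$. So $W/(z_1\cdots z_r)$ is a global section of $\pi^*\Omega_X(\log D)^{\otimes s}$, and its norm is bounded on the compact space $\tilde X(\C)$. By \eqref{norm},
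\begin{equation}
\label{infinite}
\|w(P_n)\|_D\ll|(\Nm\delta)(P_n)|\,|z_1(Q_n)\cdots z_r(Q_n)|^{|G|}.
\end{equation}
Substituting \eqref{finite} and \eqref{infinite} into Theorem \ref{logtensor} gives the result.
\end{proof}

With the first denominator of Lemma \ref{denom}, this yields
\begin{corollary}
\label{radicals}
Let $m\geq 2$, $d\geq 1$, and $\epsilon>0$. There is a constant $c=c(m,d,\epsilon)>0$ with the following property. If $a_1,\ldots,a_m$ are positive integers, $b_1,\ldots,b_m$ are nonzero integers, and $\Lambda=\sum_{i=1}^mb_ia_i^{1/d}\neq 0$, then
\begin{equation*}
|\Lambda|\geq c\,\max_i\bigl|b_ia_i^{1/d}\bigr|\left(\prod_{i=1}^m|b_i|\,a_i^{m-1}\right)^{-1-\epsilon}.
\end{equation*}
\end{corollary}
\begin{proof}
Write $\Pi=\prod_i|b_i|a_i^{m-1}$. If no such $c$ exists, there is a sequence of distinct points $P_n=(a_1,\ldots,a_m,b_1,\ldots,b_m)\in\Z^{2m}$ along which $\Lambda\neq 0$ and
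\begin{equation}
\label{counter}
\frac{|\Lambda|\,\Pi^{1+\epsilon}}{\max_i|b_ia_i^{1/d}|}\to 0.
\end{equation}
We may assume that the maximum is always attained at $i=1$. By Lemma \ref{generic}, we may assume that the sequence is generic in a variety $V\subset\A^{2m}$. Note that $\Pi\to\infty$ and $h(P_n)\ll\log\Pi$.

Regard $a_i$ and $b_i$ as functions on $V$, and let $L'$ be the splitting field over $L$ of the polynomials $T^d-a_i$. Choose $Q_n$ above $P_n$. After passing to a subsequence, there are roots $\rho_i\in L'$ of $T^d-a_i$ such that $\rho_i(Q_n)$ is the positive $d$th root of $a_i(P_n)$ for all $n$. Put $y_i=b_i\rho_i$. The field $k$ contains the $d$th roots of unity, so the $k$-span $U$ of $y_1,\ldots,y_m$ is stable under $G$. It contains $z=y_1+\cdots+y_m$, whose value at $Q_n$ is $\Lambda$. In particular, $z\neq 0$.

We choose a basis $(y_i)_{i\in I}$ of $U$ and an index $j\in I$ such that replacing $y_j$ by $z$ gives another basis. If $y_2,\ldots,y_m$ span $U$, we can do this with $1\notin I$. If they do not, we can do it with $j=1$. By Lemma \ref{denom}(a), $\delta=\prod_{i\in I}a_i^J/\rho_i$ is a denominator for $U$, and
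\begin{equation*}
|(\Nm\delta)(P_n)|^{1/|G|}=\prod_{i\in I}a_i(P_n)^{J-1/d}.
\end{equation*}
Apply Theorem \ref{key} to the basis containing $z$. Along our sequence, we find that
\begin{equation}
\label{withJ}
|\Lambda|\geq\bigl|b_ja_j^{1/d}\bigr|\left(\prod_{i\in I}|b_i|\,a_i^J\right)^{-1}\Pi^{-o(1)}.
\end{equation}
Recall that $J\leq m-1$. If $j=1$, then \eqref{withJ} gives $|\Lambda|\geq|b_1a_1^{1/d}|\,\Pi^{-1-o(1)}$. If $1\notin I$, it gives $|\Lambda|\geq|b_1|a_1^{m-1}\,\Pi^{-1-o(1)}$, which is at least as strong. Both contradict \eqref{counter}.
\end{proof}

To obtain Theorem \ref{main}, take $d=2$ and $b_i=\pm1$, and let $A=\max_ia_i\leq N$. Then
\begin{equation*}
|\Lambda|\geq cA^{\frac12-m(m-1)(1+\epsilon)}\geq cN^{\frac12-m(m-1)(1+\epsilon)}.
\end{equation*}
The choice $\epsilon=1/(2m(m-1))$ gives the first assertion of the theorem, and letting $\epsilon\to 0$ gives the second. When the $a_i$ are fixed, Corollary \ref{radicals} reduces to Schmidt's theorem on linear forms \cite{Sch}, so the exponent of the $b_i$ cannot be improved.

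\begin{remark}
Suppose that $b_i=\pm1$. If $(a_1,\ldots,a_m)$ runs through a generic sequence in $\A^m$, then the $y_i$ above are algebraically independent and $J=1$. So \eqref{withJ} shows that $a_i^{m-1}$ may be replaced by $a_i$ in Corollary \ref{radicals}, provided that $(a_1,\ldots,a_m)$ lies outside a hypersurface depending on $m$, $d$, and $\epsilon$. The second factor of $m$ in Theorem \ref{main} thus comes entirely from proper subvarieties. We do not know whether $e(m)=O(m)$.
\end{remark}

The second denominator of Lemma \ref{denom} lets us dispense with radicals. Let $M(\alpha)$ denote the Mahler measure of the minimal polynomial of $\alpha$ over $\Z$.
\begin{corollary}
\label{algebraic}
Let $d_1,\ldots,d_m$ be positive integers with sum $q$. There is a constant $c>0$, depending only on the $d_i$, with the following property. If $\alpha_1,\ldots,\alpha_m\in\C$ are algebraic of degrees $d_1,\ldots,d_m$ and their sum is nonzero, then
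\begin{equation*}
|\alpha_1+\cdots+\alpha_m|\geq c\prod_{i=1}^mM(\alpha_i)^{-2qd_i^2}.
\end{equation*}
\end{corollary}
\begin{proof}
Suppose that there is a sequence of tuples with nonzero sum $\Lambda$ along which $|\Lambda|\prod_iM(\alpha_i)^{2qd_i^2}\to 0$. Let $P_n\in\Z^{q+m}$ be the list of coefficients of the minimal polynomials of the $n$th tuple, taken with positive leading coefficients. Each list comes from only finitely many tuples. So, by Lemma \ref{generic}, we may assume that $(P_n)$ is generic in a variety $V$ of positive dimension. Then $\prod_iM(\alpha_i)\to\infty$ and $h(P_n)\ll\sum_i\log M(\alpha_i)$.

The coordinates on $V$ are the coefficients of separable polynomials $F_i\in R[T]$ of degrees $d_i$. Let $L'$ be their splitting field, and let $U$ be the $k$-span of all their roots, which is stable under $G$. Choose $Q_n$ above $P_n$. On a subsequence, each $\alpha_i$ is the value at $Q_n$ of one fixed root of $F_i$. The sum $z_1$ of these $m$ roots is a nonzero element of $U$, with $z_1(Q_n)=\Lambda$. Complete it to a basis of $U$ using roots $z_2,\ldots,z_r$.

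Let $\ell_i$ and $\Delta_i$ be as in Lemma \ref{denom}(b), evaluated at $P_n$. Then $1\leq\ell_i\leq M(\alpha_i)$, and
\begin{gather*}
|z_2(Q_n)\cdots z_r(Q_n)|\leq\prod_{i=1}^m\frac{M(\alpha_i)}{\ell_i},\\
|\Delta_i|\ll\ell_i^{(d_i-1)(d_i-2)}M(\alpha_i)^{2d_i-2}\leq M(\alpha_i)^{d_i(d_i-1)}.
\end{gather*}
The denominator given by Lemma \ref{denom}(b) lies in $L$, so its norm is its $|G|$th power. Theorem \ref{key} therefore gives
\begin{equation*}
|\Lambda|\geq\prod_{i=1}^mM(\alpha_i)^{-qd_i-2(q-1)d_i(d_i-1)-o(1)}.
\end{equation*}
Since $qd_i+2(q-1)d_i(d_i-1)\leq 2qd_i^2-qd_i$, this contradicts the choice of the sequence.
\end{proof}

Finally, we return to the geometric question. A segment whose endpoints lie in $[-N,N]^2\cap\Z^2$ has squared length an integer at most $8N^2$. So Theorem \ref{main}, with $m=2l$, gives
\begin{corollary}
Consider two polygonal paths, each having $l$ edges of positive length and vertices in $[-N,N]^2\cap\Z^2$. If their lengths are not equal, then they differ by at least $cN^{-4l(2l-1)}$, where $c>0$ depends only on $l$.
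\end{corollary}

\end{document}
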